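\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fol}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fock}{\mathscr{T}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}

\title[]{An explicit formula for the Poincar\'e metric of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fol$ be a singular holomorphic foliation by curves on a compact complex manifold, with globally generated canonical bundle. This includes every foliation of positive degree on $\PP^n$. We prove that the leafwise Poincar\'e metric of $\fol$ is the limit of explicit pluricanonical metrics, obtained by differentiating along the vector field and taking a determinant. Nothing is assumed on the singularities or on the topology of the leaves. The proof expands the uniformizing coordinate of each leaf as a series of iterated integrals.
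\end{abstract}

\maketitle

\section{Introduction}

The ergodic theory of singular holomorphic foliations is built on the Poincar\'e metric of the leaves. This metric provides the time with which the heat diffusion and the entropy are defined \cite{DNSI,DNSII,Bac2}, and it exists in many cases. For instance, by Glutsyuk \cite{Glu} and Lins Neto \cite{LN}, a foliation of degree $d\geq2$ on $\PP^n$ with non-degenerate singularities is Brody hyperbolic. However, the metric is obtained by uniformizing each leaf separately, and a leaf is in general a transcendental curve about which very little is known. Much work has therefore been devoted to the way it varies from leaf to leaf.

Let $\fol$ be a foliation by curves on a compact connected complex manifold $M$, with singular set $E$, tangent bundle $T_\fol$ and canonical bundle $K_\fol=T_\fol^*$. Given a Hermitian metric $g_M$, the Poincar\'e metric is written $4g_M/\eta^2$ along the leaves. The two following results are the closest to our work.

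\begin{thm}[Brunella \cite{Bru1}]\label{thmBru}
Suppose that $M$ is a K\"ahler surface, that $K_\fol$ is nef and that some leaf is hyperbolic. Then the Poincar\'e metric defines a singular metric on $K_\fol$ whose curvature is a positive current.
\end{thm}

\begin{thm}[Bacher \cite{Bac1}]\label{thmBac}
Suppose that $\fol$ is Brody hyperbolic with non-degenerate singularities, and put $\log^\star=1+|\log|$. Then, for some $C,\alpha>0$ and all $x,y\in M\setminus E$,
\[|\eta(x)-\eta(y)|\leq C\left(\frac{\max\left(\log^\star d(x,E),\log^\star d(y,E)\right)}{\log^\star d(x,y)}\right)^{\alpha}.\]
\end{thm}

Brunella extended the first theorem to K\"ahler manifolds of any dimension, after a suitable completion of the leaves \cite{Bru2}. The second one was proved earlier for linearizable singularities by Dinh, Nguy\^en and Sibony \cite{DNSII}. Both proofs compare the uniformizations of neighbouring leaves, and neither says what the metric is. Our aim is to compute it from the differential equation.

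Suppose that $\theta=(\theta_1,\dots,\theta_p)$ is a family of holomorphic sections of $K_\fol$ without common zero. On $\PP^n$, we have $K_\fol=\mathcal{O}(d-1)$, so such a family exists for every foliation of degree $d\geq1$. Let $\Fock$ be the Hilbert space of the series
\[\xi=\sum_{m\geq0}\xi_m,\qquad \xi_m\in(\C^p)^{\otimes m},\qquad\text{with}\qquad\norm{\xi}^2=\sum_{m\geq0}m!\,|\xi_m|^2<\infty.\]
Take a local frame $e$ of $T_\fol$. Let $X$ be the corresponding vector field and $a=\theta(e)$, which is a holomorphic map to $\C^p\setminus\{0\}$. Define $\Fock$-valued holomorphic maps, and their Gram determinants, by
\begin{equation}\label{defP}
P_0=1,\qquad P_{j+1}=X\cdot P_j+a\otimes P_j,\qquad D_k=\det\left(\frac{\langle P_i,P_j\rangle}{i!\,j!}\right)_{0\leq i,j\leq k}.
\end{equation}
Here $X\cdot P_j$ is the derivative of $P_j$ along $X$. We will check that $D_k>0$ and that, for $k\geq1$,
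\[\rho_k(e)=D_k^{\frac{1}{k(k+1)}}\]
defines a smooth metric on $T_\fol$ over the whole of $M$. It is induced by finitely many holomorphic sections of $K_\fol^{\otimes k(k+1)/2}$. Put $\eta_k=\norm{X}_{g_M}/\rho_k(e)$. Put also $\rho(e)=\norm{X}_{g_M}/\eta$, so that $2\rho(e)$ is the Poincar\'e length of $X$, with $\rho=0$ on $E$ and on the non-hyperbolic leaves. We can now state the main theorem.

\begin{thm}\label{mainthm}
Let $\fol$ be a singular holomorphic foliation by curves on a compact connected complex manifold $M$, and suppose that $K_\fol$ is generated by $\theta_1,\dots,\theta_p$.
\begin{enumerate}
\item At every point of $M$,
\[\rho(e)=\lim_{k\to\infty}D_k^{\frac{1}{k(k+1)}}=\lim_{k\to\infty}\left(\frac{D_k}{D_{k-1}}\right)^{\frac{1}{2k}}.\]
In particular, a leaf is hyperbolic if and only if this limit is positive at one of its points.
\item If $\fol$ is Brody hyperbolic with non-degenerate singularities, there exist $C,\alpha>0$ such that
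\[\sup_{M\setminus E}|\eta_k-\eta|\leq Ck^{-\alpha},\qquad k\geq1.\]
\end{enumerate}
\end{thm}

For a polynomial vector field, $D_k$ is an explicit polynomial in the point, in the coefficients of the field and in their conjugates. Its computation involves no integration over a leaf. The theorem also applies when $M$ is a curve, and then gives a formula for the hyperbolic metric of a compact or punctured Riemann surface (see Example \ref{exfin}).

The $P_j$ are the derivatives of the iterated integrals of $\theta$ along the leaves, in the sense of Chen \cite{Chen}. The heart of the paper is that these integrals generate the functions on the universal cover of any hyperbolic leaf, with bounds that are uniform in the leaf. Let $u\colon\D\to L_x$ be a uniformization with $u(0)=x$. For a word $w$ in the letters $1,\dots,p$, of length $|w|$, define $S_w$ on $\D$ by $S_\varnothing=1$ and $S_{wi}(\zeta)=\int_0^\zeta S_w\,u^*\theta_i$.

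\begin{thm}\label{thmexp}
Under the hypotheses of Theorem \ref{mainthm}, there exist constants $B,C$, depending only on $\fol$ and $\theta$, with the following property. Let $L_x$ be a hyperbolic leaf and let $e\in T_{\fol,x}$ satisfy $|\theta(e)|=1$. Then every holomorphic function $f\colon\D\to\overline{\D}$ has a locally uniformly convergent expansion
\[f=\sum_{m\geq0}\ \sum_{|w|=m}c_wS_w,\qquad\text{with}\qquad\sum_{|w|=m}|c_w|^2\leq CB^m\rho(e)^{-6}.\]
\end{thm}

The formula has the following consequences. A random Wronskian of order $k$ is a section
\[s_k=\det\left(\lambda_i(P_j)/j!\right)_{0\leq i,j\leq k}\in H^0\big(M,K_\fol^{\otimes k(k+1)/2}\big),\]
where the $\lambda_i$ are independent standard complex Gaussian linear forms on the space of tensors of degree at most $k$, endowed with the norm of $\Fock$.

\begin{cor}\label{corcurv}
Under the hypotheses of Theorem \ref{mainthm}, suppose that some leaf is hyperbolic. Then $\log\rho(e)$ is plurisubharmonic in every local frame $e$. The curvature current $\Omega=dd^c\log\rho(e)$ is the limit of the smooth semipositive forms $dd^c\log\rho_k(e)$. Moreover, almost surely,
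\[\frac{2}{k(k+1)}\,[s_k=0]\longrightarrow\Omega.\]
\end{cor}

\begin{cor}\label{cormod}
Under the hypotheses of Theorem \ref{mainthm}(2), there exist $C,\alpha'>0$ such that $|\eta(x)-\eta(y)|\leq C\left(\log^\star d(x,y)\right)^{-\alpha'}$ for all distinct $x,y\in M\setminus E$.
\end{cor}

Thus, when $K_\fol$ is globally generated, the conclusions of Theorems \ref{thmBru} and \ref{thmBac} both follow from one formula. The first holds in any dimension and without a K\"ahler assumption. We do not treat other canonical bundles, so these two theorems are not superseded in general.

The method is the following. The quotient $\sqrt{D_k/D_{k-1}}$ is the largest possible $k$-th Taylor coefficient of a normalized series of iterated integrals which vanishes to order $k$. Such a series is holomorphic on the universal cover of the leaf, so the Cauchy inequality gives an upper bound. For the lower bound, we expand the $k$-th power of the uniformizing coordinate. To expand a function $f$, we write $df=\sum f_i\theta_i$ by Skoda's division theorem, and we start again with each $f_i$. Differentiation and division shift a certain weight in opposite directions, so the process stays in one fixed Hilbert space.

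Several ingredients have precedents. Norms of jets of sections along a curve were used by Bost and Chambert-Loir \cite{BCL}, who bound them from above by capacities. Wronskians along a foliation are the extactic divisors of Pereira \cite{Per}. Factorial weights on a tensor algebra appear in the Taylor isomorphism of Driver and Gross \cite{DG}. Tsuji \cite{Tsu} obtained K\"ahler--Einstein metrics as limits of pluricanonical metrics, with an integration at each step. The passage from metrics to random divisors follows Shiffman and Zelditch \cite{SZ}.

Section \ref{secprelim} contains the definitions and the known results that we use. In Section \ref{secint}, we study iterated integrals on a leaf and prove Theorem \ref{thmexp}. Theorem \ref{mainthm} and its corollaries are proved in Section \ref{secmain}.

\subsection*{Notations} We write $\D$ for the unit disk, $r\D$ for the disk of radius $r$, $dA$ for the Lebesgue measure of $\C$, and $dd^c=\frac{i}{\pi}\partial\overline\partial$. The symbol $|\cdot|$ is the standard Hermitian norm of $(\C^p)^{\otimes m}$. It satisfies $|\xi\otimes\xi'|=|\xi||\xi'|$. The letter $C$ stands for positive constants which may change from line to line. They depend on $\fol$, $\theta$ and $g_M$, but never on the leaf or on $k$.

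\section{Preliminaries}\label{secprelim}

\subsection{Poincar\'e metric of a holomorphic foliation}

A foliation $\fol$ is given by a holomorphic line bundle $T_\fol$ and a non-zero morphism $\iota\colon T_\fol\to TM$. The set $E$ is the zero set of $\iota$, and we allow it to have any dimension. A local frame $e$ gives the vector field $X=\iota e$. The leaves are the integral curves in $M\setminus E$, and $L_x$ is the one through $x$. Each $\theta_i$ restricts to a holomorphic $1$-form on each leaf. Since these forms have no common zero, the universal cover of a leaf is $\D$ or $\C$. The leaf is \emph{hyperbolic} in the first case. We say that $e\in T_{\fol,x}$ is a \emph{unit vector} if $|\theta(e)|=1$.

Let $u\colon\D\to L_x$ be a uniformization with $u(0)=x$. Then $\eta(x)=\norm{u'(0)}_{g_M}$. Hence, if $\iota e=\tau u'(0)$ with $\tau\in\C$, we have $\rho(e)=|\tau|$. Throughout the paper, we write
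\[u^*\theta=h(\zeta)\,d\zeta,\qquad h\colon\D\to\C^p\setminus\{0\}.\]
Composing $u$ with an automorphism of $\D$, we get
\begin{equation}\label{eqh}
(1-|\zeta|^2)\,|h(\zeta)|=\rho(e)^{-1},\qquad\text{for every unit vector $e$ at }u(\zeta).
\end{equation}

The foliation is \emph{Brody hyperbolic} if all its leaves are hyperbolic and $\eta$ is bounded. A singularity is \emph{non-degenerate} if the linear part of $X$ is invertible there. After multiplying $g_M$ by a constant, we assume that $M$ has diameter at most $1$. Put $\ell(x)=\log^\star d(x,E)$, with $d(x,E)=1$ if $E$ is empty. The next estimate is \cite[Proposition 4.2]{Bac1}, where it is deduced from a theorem of Lins Neto and Canille Martins. It is classical when $M$ is a curve.

\begin{prop}\label{propeta}
If $\fol$ is Brody hyperbolic with non-degenerate singularities, then
\[C^{-1}d(x,E)\,\ell(x)\leq\eta(x)\leq Cd(x,E)\,\ell(x),\qquad x\in M\setminus E.\]
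\end{prop}

In that case, $\norm{\iota e}_{g_M}$ is comparable to $d(x,E)$ for a unit vector $e$ at $x$. Therefore,
\begin{equation}\label{eqrhoell}
C^{-1}\ell(x)\leq\rho(e)^{-1}\leq C\ell(x).
\end{equation}

\subsection{Some useful results}

The following is \cite[Th\'eor\`eme 1]{Sko} in dimension one, with $\alpha=2$ and no additional weight. It is obvious for $p=1$.

\begin{thm}[Skoda]\label{thmSko}
Let $h\colon\D\to\C^p\setminus\{0\}$ and $F\colon\D\to\C$ be holomorphic, with $\int_\D|F|^2|h|^{-6}dA<\infty$. Then there exist holomorphic functions $f_1,\dots,f_p$ on $\D$ such that
\[F=\sum_{i=1}^pf_ih_i,\qquad\sum_{i=1}^p\int_\D|f_i|^2|h|^{-4}dA\leq2\int_\D|F|^2|h|^{-6}dA.\]
\end{thm}

We also use Koebe's theorems in the following form \cite{Pom}. If $\sigma$ is univalent on $r\D$, then $\sigma(\frac r2\D)$ contains the disk of center $\sigma(0)$ and radius $\frac r8|\sigma'(0)|$. Moreover, $\frac{4}{27}\leq|\sigma'/\sigma'(0)|\leq12$ on $\frac r2\D$.

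Finally, the flows of $\fol$ exist for a uniform time, even near $E$.

\begin{lem}\label{lemflow}
There exists $r_0\in(0,1]$ such that every $x\in M$ has a local frame $e$, with $e(x)$ a unit vector, satisfying the following. The trajectory $\varphi$ of $\iota e$ with $\varphi(0)=x$ is defined on $r_0\D$, and $a=\theta(e)$ satisfies $|a(\varphi(t))-a(x)|\leq\frac12$ for $t\in r_0\D$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many open sets $U_\nu$, each relatively compact in the domain of a frame $e_\nu$. For $x\in U_\nu$, take $e=e_\nu/|\theta(e_\nu(x))|$. The normalizing constants are bounded above and below, and the result follows by compactness.
\end{proof}

If $x\notin E$, this trajectory stays in $L_x$, since the points of $E$ are fixed by the flow.

\section{Iterated integrals on a leaf}\label{secint}

\subsection{Jets of iterated integrals}

Let $\vartheta$ be a holomorphic $\C^p$-valued $1$-form on a disk centered at $0$, or on $\C$. Put
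\[S_0=1,\qquad S_{m+1}(\zeta)=\int_0^\zeta S_m\otimes\vartheta.\]
For $\vartheta=u^*\theta$, the coordinates of $S_m$ are the functions $S_w$ with $|w|=m$. Let $\Lambda$ be the integral of $|\vartheta|$ along the segment $[0,\zeta]$. By induction, $|S_m(\zeta)|\leq\Lambda^m/m!$. Thus $S=\sum S_m$ is a holomorphic map to $\Fock$, and
\begin{equation}\label{eqS}
\norm{S(\zeta)}\leq e^{\Lambda^2/2}.
\end{equation}
We call $S$ the \emph{signature} of $\vartheta$.

Let $\varphi$ be the trajectory of $X=\iota e$ starting at $x$, and let $S$ be the signature of $a(\varphi(t))\,dt$. In each degree, we have $S'=S\otimes(a\circ\varphi)$. By \eqref{defP} and induction, $S^{(j)}=S\otimes(P_j\circ\varphi)$. Hence,
\begin{equation}\label{eqTaylor}
S(t)=\sum_{j\geq0}\frac{P_j(x)}{j!}\,t^j\qquad\text{near }t=0.
\end{equation}

Let $\delta_k=\delta_k(e)$ be the distance in $\Fock$ from $P_k/k!$ to the span of $P_0,\dots,P_{k-1}$, with $\delta_0=1$. Then
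\begin{equation}\label{eqD}
D_k=\norm{W_k}^2=\prod_{j=0}^k\delta_j^2,\qquad\text{where }W_k=\frac{P_0}{0!}\wedge\dots\wedge\frac{P_k}{k!}.
\end{equation}

\begin{lem}\label{lembasic}
The maps $W_k$ define a holomorphic section of $K_\fol^{\otimes k(k+1)/2}$ over $M$, with values in a finite-dimensional vector space. The number $\delta_k(e)$ depends only on the vector $e(x)$, and $\delta_k(be)=|b|^k\delta_k(e)$. For every unit vector $e$,
\begin{equation}\label{eqcrude}
(k!)^{-1/2}\leq\delta_k(e)\leq C^{k+1},
\end{equation}
with equality on the left over $E$.
\end{lem}

\begin{proof}
Replacing $e$ by $be$, where $b$ is a non-vanishing holomorphic function, multiplies $X$ and $a$ by $b$. By induction, $P_j$ becomes $b^jP_j$ plus a combination of $P_0,\dots,P_{j-1}$ with holomorphic coefficients. This gives the transformation rules of $W_k$ and $\delta_k$.

The tensor $P_j$ has degree at most $j$, and its component of degree $j$ is $a^{\otimes j}$. This gives the lower bound. At a point of $E$, we have $P_j=a^{\otimes j}$, so equality holds. The upper bound follows from the Cauchy inequality applied to \eqref{eqTaylor} on the disk given by Lemma \ref{lemflow}, where $S$ is uniformly bounded by \eqref{eqS}.
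\end{proof}

In particular, $\rho_k$ is a smooth metric on $T_\fol$, and $\log\rho_k(e)=\frac{2}{k(k+1)}\log\norm{W_k}$ is plurisubharmonic. We now read $\delta_k$ on the universal cover of the leaf.

\begin{lem}\label{lemdual}
Let $x\notin E$ and let $u$ be a universal covering map from $\D$ or $\C$ onto $L_x$, with $u(0)=x$. Let $S$ be the signature of $u^*\theta$, and write $\iota e=\tau u'(0)$ for a non-zero $e\in T_{\fol,x}$. Then
\[\delta_k(e)=|\tau|^k\max\frac{|f^{(k)}(0)|}{k!},\]
where the maximum is over the functions $f=\lambda\circ S$ with $\lambda\in\Fock^*$, $\norm{\lambda}\leq1$ and $f=O(\zeta^k)$.
\end{lem}

\begin{proof}
Extend $e$ to a frame. Write its trajectory as $\varphi=u\circ\sigma$, with $\sigma(0)=0$ and $\sigma'(0)=\tau$. Then $S\circ\sigma$ is the signature of $a(\varphi(t))\,dt$. By \eqref{eqTaylor}, the Taylor coefficients of $f\circ\sigma$ are the numbers $\lambda(P_j)/j!$. So $f=O(\zeta^k)$ if and only if $\lambda$ vanishes on $P_0,\dots,P_{k-1}$, and then $\lambda(P_k)=\tau^kf^{(k)}(0)$. The maximum of $|\lambda(P_k)|/k!$ over these $\lambda$ is $\delta_k(e)$.
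\end{proof}

\subsection{Expansion of holomorphic functions}

In this subsection, $u\colon\D\to L_x$ is a uniformization of a hyperbolic leaf and $u^*\theta=h\,d\zeta$. The next lemma is the only geometric input. Its constants do not depend on how close the leaf comes to $E$.

\begin{lem}\label{lemKoebe}
Let $c=r_0/8$. For every $\zeta_0\in\D$, we have $|h(\zeta_0)|\geq r_0$, the disk $\Delta(\zeta_0)$ of center $\zeta_0$ and radius $c/|h(\zeta_0)|$ is contained in $\D$, and
\[\frac{1}{24}\leq\frac{|h(\zeta)|}{|h(\zeta_0)|}\leq24,\qquad\zeta\in\Delta(\zeta_0).\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lemflow} at $y=u(\zeta_0)$, and lift the trajectory to $\sigma\colon r_0\D\to\D$ with $\sigma(0)=\zeta_0$. Then
\begin{equation}\label{eqsigma}
(h\circ\sigma)\,\sigma'=a\circ\varphi.
\end{equation}
In particular, $|\sigma'(0)|=1/|h(\zeta_0)|$, and the Cauchy inequality gives $|h(\zeta_0)|\geq r_0$.

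Let $H$ be a primitive of $h$ on $\D$. The derivative of the function $\langle H\circ\sigma,a(y)\rangle$ is $\langle a\circ\varphi,a(y)\rangle$, whose real part is at least $\frac12$. Since $r_0\D$ is convex, this function is injective. Hence $\sigma$ is univalent. By Koebe's theorems, $\Delta(\zeta_0)\subset\sigma(\frac{r_0}{2}\D)$. The bounds on $|h|$ follow from \eqref{eqsigma}, the distortion bounds on $\sigma'$, and $\frac12\leq|a\circ\varphi|\leq\frac32$.
\end{proof}

For $f$ holomorphic on $\D$, define
\[N(f)=\int_\D|f|^2|h|^{-4}dA.\]

\begin{lem}\label{lemdiv}
There exist constants $B$ and $C$ such that, whenever $N(f)<\infty$,
\begin{enumerate}
\item $|f(\zeta)|^2\leq C|h(\zeta)|^6N(f)$ for all $\zeta\in\D$;
\item there are holomorphic functions $f_1,\dots,f_p$ on $\D$ with
\[df=\sum_{i=1}^pf_i\,u^*\theta_i\qquad\text{and}\qquad\sum_{i=1}^pN(f_i)\leq B\,N(f).\]
\end{enumerate}
\end{lem}

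\begin{proof}
By the mean value inequality on $\Delta(\zeta_0)$ and Lemma \ref{lemKoebe},
\[|f(\zeta_0)|^2\leq C|h(\zeta_0)|^2\int_{\Delta(\zeta_0)}|f|^2dA\leq C|h(\zeta_0)|^6N(f).\]
This is (1). In the same way, $|f'(\zeta_0)|^2\leq C|h(\zeta_0)|^4\int_{\Delta(\zeta_0)}|f|^2dA$, so that
\[|f'(\zeta_0)|^2|h(\zeta_0)|^{-6}\leq C\int_{\Delta(\zeta_0)}|f|^2|h|^{-2}dA.\]
If $\zeta\in\Delta(\zeta_0)$, then $|\zeta-\zeta_0|\leq24c/|h(\zeta)|$. So, for fixed $\zeta$, the set of such points $\zeta_0$ has area at most $C|h(\zeta)|^{-2}$. Integrating in $\zeta_0$ and using Fubini's theorem, we obtain
\[\int_\D|f'|^2|h|^{-6}dA\leq C\,N(f).\]
Theorem \ref{thmSko} applied to $F=f'$ now gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexp}]
Since $|f|\leq1$ and $|h|\geq r_0$, we have $N(f)\leq\pi r_0^{-4}$. Put $f_\varnothing=f$. By Lemma \ref{lemdiv}(2), we can define inductively holomorphic functions $f_w$ such that
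\[df_w=\sum_{i=1}^pf_{iw}\,u^*\theta_i,\qquad\sum_{|w|=m}N(f_w)\leq B^mN(f).\]
By Lemma \ref{lemdiv}(1),
\begin{equation}\label{eqfw}
\sum_{|w|=m}|f_w(\zeta)|^2\leq CB^m|h(\zeta)|^6,\qquad\zeta\in\D.
\end{equation}
Put $c_w=f_w(0)$. Since $|h(0)|=\rho(e)^{-1}$ by \eqref{eqh}, these coefficients satisfy the announced bound.

It remains to prove that the series converges to $f$. Substituting repeatedly the identity $f_w=c_w+\sum_i\int_0^\zeta f_{iw}\,u^*\theta_i$, we get
\[f=\sum_{|w|<m}c_wS_w+R_m,\]
where, for $\zeta\in\D$,
\[R_m(\zeta)=\sum_{i_1,\dots,i_m}\ \int_{0\leq t_1\leq\dots\leq t_m\leq1}f_{i_1\dots i_m}(t_1\zeta)\,h_{i_1}(t_1\zeta)\cdots h_{i_m}(t_m\zeta)\,\zeta^m\,dt_1\cdots dt_m.\]
Fix $r<1$ and let $A=\sup_{r\D}|h|$. The Cauchy--Schwarz inequality and \eqref{eqfw} give $|R_m|\leq CA^{3}(A\sqrt B)^m/m!$ on $r\D$. This tends to $0$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

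\subsection{Proof of the formula}

For a universal covering map $u$ of a leaf, with $u^*\theta=h\,d\zeta$, put
\[\Lambda(r)=\max_{|\zeta|=r}\int_{[0,\zeta]}|h|\,|d\zeta|.\]

\begin{prop}\label{propbounds}
Let $e$ be a unit vector at a point $x$ of a hyperbolic leaf, and take $u(0)=x$. For every $k\geq0$ and $0<r<1$,
\[C^{-1}\rho(e)^{3}\leq\frac{\delta_k(e)}{\rho(e)^k}\leq r^{-k}e^{\Lambda(r)^2/2}.\]
\end{prop}

\begin{proof}
We use Lemma \ref{lemdual}, in which $|\tau|=\rho(e)$. By \eqref{eqS}, every admissible function $f$ is bounded by $e^{\Lambda(r)^2/2}$ on the circle of radius $r$. The upper bound is then the Cauchy inequality.

For the lower bound, apply Theorem \ref{thmexp} to $\zeta^k$. We get $\zeta^k=\lambda\circ S$, where $\lambda(\xi)=\sum_wc_w\xi_w$ and the $\xi_w$ are the coordinates of $\xi$. This linear form is continuous on $\Fock$, with
\[\norm{\lambda}^2=\sum_{m\geq0}\frac{1}{m!}\sum_{|w|=m}|c_w|^2\leq Ce^B\rho(e)^{-6}.\]
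The function $\zeta^k/\norm{\lambda}$ is admissible in Lemma \ref{lemdual}, so $\delta_k(e)\geq\rho(e)^k/\norm{\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
By homogeneity, we may assume that $e$ is a unit vector at $x$. We first show that
\begin{equation}\label{eqlim}
\delta_k(e)^{1/k}\longrightarrow\rho(e).
\end{equation}
If $L_x$ is hyperbolic, take $k$-th roots in Proposition \ref{propbounds}, let $k\to\infty$ and then $r\to1$. If the universal cover of $L_x$ is $\C$, Lemma \ref{lemdual} and the Cauchy inequality give $\delta_k(e)\leq|\tau|^kr^{-k}e^{\Lambda(r)^2/2}$ for every $r>0$. So the limit is $0$. If $x\in E$, then $\delta_k(e)=(k!)^{-1/2}$ by Lemma \ref{lembasic}, and the limit is again $0$. This proves \eqref{eqlim}.

By \eqref{eqD}, we have $\delta_k^2=D_k/D_{k-1}$ and
\begin{equation}\label{eqmean}
\log\rho_k(e)=\frac{2}{k(k+1)}\sum_{j=1}^k\log\delta_j(e).
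\end{equation}
The right hand side is the mean of the numbers $\frac1j\log\delta_j(e)$ with weights $j$. It therefore has the same limit $\log\rho(e)\in[-\infty,+\infty)$.
\end{proof}

\begin{rem}
The same data recover the uniformizing coordinate. Let $L_x$ be hyperbolic, let $(Q_k)$ be the Gram--Schmidt orthonormalization of $(P_k(x))$, and put $f_k=\langle S,Q_k\rangle$. Then
\[\frac1k\log|f_k|\longrightarrow\log|\zeta|\qquad\text{in }L^1_{\mathrm{loc}}(\D).\]
Indeed, $v_k=\frac1k\log|f_k/\zeta^k|$ is subharmonic. By \eqref{eqS} and the maximum principle, $v_k\leq-\log r+\Lambda(r)^2/(2k)$ on $r\D$ for every $r<1$. Moreover, $v_k(0)=\frac1k\log\left(\delta_k/\rho^k\right)$ tends to $0$. The claim follows from the submean inequality.
\end{rem}

\subsection{Speed of convergence}

In this subsection, $\fol$ is Brody hyperbolic with non-degenerate singularities.

\begin{lem}\label{lemlength}
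There exists $\beta\geq1$ such that, for every uniformization $u$ with $u(0)=x$,
\[\Lambda(r)\leq C\ell(x)(1-r)^{-\beta},\qquad0<r<1.\]
\end{lem}

\begin{proof}
We have $\norm{\iota e}_{g_M}\leq Cd(y,E)$ for every unit vector $e$ at $y$. Hence, along a radius of $\D$, the function $\ell\circ u$ is locally Lipschitz, with derivative at most $C|h|$ in modulus. By \eqref{eqh} and \eqref{eqrhoell},
\[|h(\zeta)|\leq\frac{C\,\ell(u(\zeta))}{1-|\zeta|}.\]
Gr\"onwall's lemma gives $\ell(u(\zeta))\leq\ell(x)(1-|\zeta|)^{-\beta}$ for some constant $\beta\geq1$. Thus $|h(\zeta)|\leq C\ell(x)(1-|\zeta|)^{-\beta-1}$, and we integrate along the radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Put $\alpha=1/(2\beta+1)$. Let $e$ be a unit vector at $x\notin E$, and write $\ell=\ell(x)$.

Suppose first that $k\geq\ell^2$. Apply Proposition \ref{propbounds} with $1-r=\frac12(\ell^2/k)^\alpha$. By Lemma \ref{lemlength} and \eqref{eqrhoell}, for $1\leq j\leq k$,
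\[-C(1+\log\ell)\leq\log\frac{\delta_j(e)}{\rho(e)^j}\leq2k(1-r)+C\ell^2(1-r)^{-2\beta}\leq Ck\left(\frac{\ell^2}{k}\right)^{\alpha}.\]
Since $1+\log\ell\leq\ell^2\leq k(\ell^2/k)^\alpha$, equation \eqref{eqmean} gives
\[\left|\log\frac{\eta_k(x)}{\eta(x)}\right|=\left|\log\frac{\rho_k(e)}{\rho(e)}\right|\leq C\left(\frac{\ell^2}{k}\right)^\alpha.\]
The right hand side is bounded. By Proposition \ref{propeta}, we obtain
\[|\eta_k(x)-\eta(x)|\leq Cd(x,E)\,\ell^{1+2\alpha}k^{-\alpha}\leq Ck^{-\alpha}.\]

Suppose now that $k<\ell^2$, so that $d(x,E)\leq\exp(1-\sqrt k)$. By \eqref{eqcrude} and \eqref{eqmean}, we have $\rho_k(e)\geq k^{-1/2}$. Hence $\eta_k(x)\leq C\sqrt k\,d(x,E)$. Proposition \ref{propeta} gives $\eta(x)\leq Cd(x,E)^{1/2}$. Both quantities are at most $Ck^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormod}]
Fix finitely many coordinate balls, each relatively compact in the domain of a frame, such that the balls of half the radius cover $M$. By \eqref{eqD} and \eqref{eqcrude}, on each ball,
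\[(Ck)^{-k^2}\leq\norm{W_k}\leq C^{k^2}.\]
Since $W_k$ is holomorphic, its differential is bounded by $C^{k^2}$ on slightly smaller balls. It follows that $\eta_k=\norm{\iota e}_{g_M}\norm{W_k}^{-2/(k(k+1))}$ is Lipschitz on $M$, with constant at most $\exp(C_0k^3)$ for some $C_0$. By Theorem \ref{mainthm}(2),
\[|\eta(x)-\eta(y)|\leq Ck^{-\alpha}+\exp(C_0k^3)\,d(x,y),\qquad k\geq1.\]
We may assume that $d(x,y)$ is small. Taking for $k$ the integer part of $\left(|\log d(x,y)|/(2C_0)\right)^{1/3}$, we get the result with $\alpha'=\alpha/3$.
\end{proof}

\subsection{The curvature current}

We come back to arbitrary singularities.

\begin{proof}[Proof of Corollary \ref{corcurv}]
For every unit vector $e$ and every $k$, Proposition \ref{propbounds} gives $\rho(e)^{k+3}\leq C\delta_k(e)$. This is trivially true where $\rho=0$. Together with \eqref{eqlim}, it shows that
\[\rho(e)=\inf_{k\geq1}\left(C\delta_k(e)\right)^{\frac{1}{k+3}}.\]
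So $\rho$ is upper semicontinuous on $T_\fol$.

Let now $e$ be a local frame. The functions $\log\rho_k(e)$ are plurisubharmonic. They are locally uniformly bounded above by \eqref{eqcrude}, and they converge pointwise to $\log\rho(e)$. Being upper semicontinuous, the limit is plurisubharmonic or identically $-\infty$ on each connected chart. The second case is excluded because $M$ is connected and some leaf is hyperbolic. By the usual compactness of plurisubharmonic functions, the convergence holds in $L^1_{\mathrm{loc}}$. Hence $dd^c\log\rho_k(e)\to\Omega$.

Fix a point $x$, and express the vectors $P_j(x)/j!$ in their Gram--Schmidt basis. We see that $|s_k(x)|/\norm{W_k(x)}$ has the law of $|\det G|$, where $G$ is a square matrix of size $k+1$ with independent standard complex Gaussian entries. The variable $|\det G|^2$ is a product of independent Gamma variables with parameters $1,\dots,k+1$. So the second moment of $\log|\det G|$ is $O(k^2\log^2(k+1))$. By Fubini's theorem,
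\[\mathbb{E}\int_M\left|\frac{2}{k(k+1)}\log|s_k|-\log\rho_k\right|^2d\mathrm{vol}\leq C\,\frac{\log^2(k+1)}{k^2},\]
where the integrand does not depend on the frame. The right hand side is summable in $k$. Hence, almost surely, $\frac{2}{k(k+1)}\log|s_k|$ converges to $\log\rho$ in $L^1_{\mathrm{loc}}$. We conclude by the Poincar\'e--Lelong formula.
\end{proof}

To end the paper, we write the formula in two concrete cases.

\begin{exmp}\label{exfin}
(a) Let $\fol$ be defined on $\PP^n$ by a homogeneous polynomial vector field $V$ of degree $d\geq2$ on $\C^{n+1}$. A point $z\in\C^{n+1}\setminus\{0\}$ determines a vector of $T_\fol=\mathcal{O}(1-d)$, whose image by $\iota$ is the projection of $V(z)$. Take $a(z)=z^{\otimes(d-1)}$, and use the trajectories of $V$ in \eqref{eqTaylor}. The recursion becomes
\[P_0=1,\qquad P_{j+1}=V\cdot P_j+z^{\otimes(d-1)}\otimes P_j.\]
Then $D_k$ is a polynomial in $(z,\overline z)$, and the Poincar\'e length of the projection of $V(z)$ is $2\lim D_k(z)^{1/(k(k+1))}$.

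The large tensors need not be computed. The entries of the matrix in \eqref{defP} are the Taylor coefficients in $(t,\overline t)$ of $\norm{S(t)}^2=\sum_m m!\,\kappa_m$, where $\kappa_m=|S_m|^2$. If $z(t)$ is the formal trajectory of $V$, then $\kappa_0=1$ and $\kappa_{m+1}$ is the unique series divisible by $t\overline t$ such that
\[\frac{\partial^2\kappa_{m+1}}{\partial t\,\partial\overline t}=|z(t)|^{2d-2}\,\kappa_m.\]
This is the graded form of the equation of the signature kernel \cite{SCFLY}. So $D_k(z)$ is obtained by a number of arithmetic operations which is polynomial in $k$. If all the singularities are non-degenerate, Theorem \ref{mainthm}(2) shows that $\eta$ can be computed with precision $\eps$, uniformly on $\PP^n$, with a number of operations polynomial in $1/\eps$.

(b) Let $b_1,\dots,b_p$ be distinct points of $\C$, with $p\geq2$. Take $M=\PP^1$, and let $T_\fol$ be the bundle of vector fields vanishing at $b_1,\dots,b_p,\infty$. The only leaf is $\C\setminus\{b_1,\dots,b_p\}$, and $K_\fol$ is generated by the forms $dz/(z-b_i)$. Put
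\[a(z)=\left(\frac{1}{z-b_1},\dots,\frac{1}{z-b_p}\right),\qquad P_0=1,\qquad P_{j+1}=\frac{dP_j}{dz}+a\otimes P_j.\]
Then $D_k$ is a rational function of $(z,\overline z)$, and the complete metric of curvature $-1$ on this punctured sphere is
\[2\lim_{k\to\infty}D_k(z)^{\frac{1}{k(k+1)}}\,|dz|.\]
In this case, Theorem \ref{thmexp} expresses the inverse of the uniformizing map as a convergent series of hyperlogarithms.
\end{exmp}

\end{document}
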